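# Optimal-Time Majority in Weak Asynchronous Models of Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerner, Guttenberg, Helfrich and Esparza showed that identical finite-state automata can decide majority on every bounded-degree network, even under an adversarial scheduler. Their result gives no running time, and the best bound for a comparable deterministic finite-state algorithm is quadratic in the number $n$ of nodes. We give an automaton in their model that stabilises within $O(D\log n)$ rounds, where $D$ is the diameter. On networks of logarithmic diameter this is an exponential improvement. We also prove that every deterministic anonymous algorithm needs $\Omega(D\log(n/D))$ rounds, even with unbounded memory, unbounded messages, port numbers and knowledge of $n$. So for $24\log n\le D\le n^{1-\varepsilon}$ the time complexity of majority is $\Theta(D\log n)$, and a constant number of states attains it. Finally, we show that a random scheduler removes the logarithmic factor: finite-state automata then elect a leader and decide every Presburger predicate in expected time $O(D)$. For majority, this is optimal on every bounded-degree network.

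## 1 Introduction

Cells in a tissue, or very small sensors, must take collective decisions with almost no resources. They have no names, store a few bits, and observe only their immediate surroundings. The standard test problem for such networks is *majority*: each node holds one of two opinions, and all nodes must eventually output the more frequent one.

Esparza and Reiter [13] introduced *distributed automata* as a common framework for these networks. They classify automata according to whether nodes can count their neighbours (`D` or `d`), whether they may revise their output (`A` or `a`), and whether the scheduler is stochastic-like or adversarial (`F` or `f`). Czerner, Guttenberg, Helfrich and Esparza [8] determined which classes can decide majority. Most remarkably, on networks of bounded degree the class `DAf` can, and so no randomness is needed.

This says that the nodes reach the right decision, but not when. The algorithm of [8] cancels opposite votes by moving a bounded amount of charge along each edge per round. So does the $O(n^2)$-round algorithm of Hendrickx, Olshevsky and Tsitsiklis [15]. Cancelling $\Theta(n)$ votes across a bridge in this way takes $\Omega(n)$ rounds, even in a balanced binary tree, whose diameter is logarithmic. Two questions arise:

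- *Memory.* Are finite-state nodes inherently slower than nodes with unbounded memory?
- *Fairness.* Stochastic scheduling is not needed to decide majority. Is it needed to decide it as fast as possible?

We answer the first question negatively, for all diameters up to $n^{1-\varepsilon}$, and the second positively. Table 1 shows the bounds.

| Scheduler | Finite-state upper bound | Lower bound, for any memory |
|---|---|---|
| adversarial (`DAf`) | $O(D\log n)$, Theorem 5.2 | $\Omega(D\log(n/D))$, Theorem 3.1 |
| random (`DAF`) | $O(D)$, Theorem 6.1 | $\Omega(D)$, Proposition 3.2 |

*Table 1: Stabilisation time of majority on bounded-degree networks with $n$ nodes and diameter $D$. The second row refers to expected time.*

Our main result is the first row. The automaton knows only a bound on the degree. It is nevertheless as fast, in the worst case, as algorithms that exchange their complete views of the network in every round. In particular, majority takes $\Theta(\log^2 n)$ rounds on networks of logarithmic diameter. The upper bound covers all Boolean combinations of homogeneous threshold predicates, and hence plurality, medians and rounded averages.

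The algorithm maintains a set of *roots*, each of which adds up a share of the votes. If all their sums have the same sign, that sign is the answer. Otherwise, the disagreement splits the roots into two camps. Keeping only the smaller camp would halve their number, but identifying it is again a majority problem. We avoid this circularity with an asymmetric rule that always keeps at least one root and at most two thirds of them.

The second row shows that the logarithmic factor is the price of adversarial scheduling. The automaton is still deterministic, and takes all its randomness from the order in which nodes are selected.

**Related work.** The closest results are the deterministic finite-state algorithms of [8] and [15]. The model of [15] has port numbers and arbitrary degrees. Corollary 5.3 improves their bound from $O(n^2)$ to $O((D+\log n)\log n)$ in that model. The randomised protocol of Bénézit, Thiran and Vetterli [6] also works by cancellation. With unbounded memory, frequencies can be computed in $O(n)$ rounds, even in dynamic networks [10].

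Lower bounds based on indistinguishable views go back to Angluin [3]. Hendrickx [14] proved that in port-numbered networks, views that agree to depth $O(D\log(2n/D))$ agree forever. Dereniowski, Kosowski and Pająk [9] showed this to be tight. Networks that are hard to distinguish may still have the same majority, so Theorem 3.1 needs a different construction. We borrow from [9] the idea of delaying each of logarithmically many steps by a long path.

For population protocols on cliques, finite memory does cause a slowdown, both for leader election and for majority [11, 1]. Alistarh, Rybicki and Voitovych [2] elect a leader on general graphs in near-optimal time, using polylogarithmically many states. Rybicki, Solnerzik and Vacus [17] recently achieved optimal time with a constant number of states on bounded-degree trees. In the beeping model, Vacus and Ziccardi [19] elect a leader with six states in $O(D^2\log n)$ rounds. These models communicate differently from ours, in which a node reads its whole neighbourhood, as in [12].

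We use several classical tools: synchronisers [5], echo waves [7, 18], mass-preserving splitting of sums [16], redundant digits [4], and the geometric lottery of [1].

**Structure of the paper.** Section 2 introduces the model and its notions of time. Section 3 proves the lower bounds. Section 4 equips automata with two mechanisms, waves and restarts, which need only finitely many states. Sections 5 and 6 use them to obtain the two upper bounds. The more technical proofs are given in full in the appendix.

## 2 Preliminaries

A graph $G=(V,E,\lambda)$ has a labelling $\lambda\colon V\to\Lambda$, where $\Lambda$ is finite. We write $n$ for its number of nodes, $D$ for its diameter, and $x_\gamma$ for the number of nodes labelled $\gamma$. Logarithms are binary unless a base is given.

A *homogeneous threshold predicate* has the form $\sum_\gamma a_\gamma x_\gamma\ge0$ with integer coefficients. *Majority* is the predicate $x_1-x_0\ge0$. A *Presburger predicate* is a Boolean combination of atoms $\sum_\gamma a_\gamma x_\gamma\ge\theta$ and $\sum_\gamma a_\gamma x_\gamma\equiv\theta\pmod q$.

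**Convention.** Graphs are connected and have at least three nodes. Except in Corollary 5.3, their degree is at most a fixed number $k$, and so $\log n=O(D)$. Hidden constants depend only on $k$ and the predicate.

### 2.1 Distributed automata

We follow [13, 8]. A *machine* has finitely many states, some of which are accepting and some rejecting. The initial state of a node depends only on its label. When the scheduler selects a node, the node changes its state as a function of that state and of the multiset of its neighbours' states. There are no identifiers and no port numbers.

A run *stabilises* at a given time if from then on all nodes have the correct output. A `DAf`-automaton must stabilise whenever every node is selected infinitely often. A `DAF`-automaton must stabilise whenever every finite sequence of selections occurs infinitely often. For the latter class we select one node at a time.

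### 2.2 Measuring time

Under adversarial scheduling, time is measured in *rounds*. A round ends as soon as every node has been selected since the end of the previous one.

The *random scheduler* selects each node at the rings of an independent Poisson clock of rate 1. Equivalently, as far as expectations are concerned, it selects nodes uniformly at random, and $n$ selections count as one unit of time.

We design our machines for the *synchronous* schedule, which selects all nodes at every step, and then apply the alpha-synchroniser [5, 13]. Each node stores its last two simulated states and its number of simulated steps modulo 3. It is *blocked* if a neighbour has made fewer steps. A selected node that is not blocked simulates its next step.

The step counts of neighbours differ by at most one, and each node goes through its states of the synchronous run. A node with minimal count is never blocked, so the minimal count increases in every round. This gives:

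**Lemma 2.1.** *If the synchronous run of a machine stabilises within $T$ steps, then its synchronised version stabilises within $T$ rounds under every schedule.*

In a synchronous run, all nodes can keep track of the current time modulo 3. We assume that they do.

## 3 Limitations

We prove two lower bounds. Neither depends on the number of states.

**Deterministic algorithms lose a logarithmic factor.** Here we allow arbitrary deterministic synchronous algorithms without identifiers. Nodes may have infinitely many states, send arbitrary messages through numbered ports, and know the number of nodes and a given bound on the diameter. The synchronous schedule is adversarial, so the bound applies to `DAf`-automata.

**Theorem 3.1.** *Let $24\log n\le D\le n/2$. There are two port-numbered graphs of degree at most 3, of diameter at most $D$, and with the same number of nodes, at most $n$, such that every deterministic algorithm for majority needs $\Omega(D\log(n/D))$ rounds on one of them.*

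Intuitively, each node carries a hidden word, of which it sees only the first letter. The majority depends on a parity of the whole word. Any word can be turned into any other of the same parity by crossing the network a constant number of times, yet each crossing reveals only one further letter.

*Proof.* Fix integers $\ell\ge m\ge3$. For $\sigma\in\{0,1\}$, let $X_\sigma$ be the set of words $w\in\{0,1\}\times\{0,1,2\}^{m-1}$ whose letters sum to $\sigma$ modulo 2.

For $1\le i<m$, the possible pairs $(w_i,w_{i+1})$ fall into two classes according to the parity of their sum. Each class has between three and five elements. Fix a cyclic order on each class. Let $\pi_i$ replace $(w_i,w_{i+1})$ by its successor and leave the other letters unchanged. Then $\pi_i$ permutes both $X_0$ and $X_1$.

The graph $G_\sigma$ has the nodes $(w,j)$ with $w\in X_\sigma$ and $1\le j\le3\ell$. We call $j$ the *position* of the node, and label it with $w_1$. The edges are

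$$
\begin{aligned}
&(w,j)-(w,j+1) &&\text{for } 1\le j<3\ell,\\
&(w,i)-(\pi_iw,\,i+1) &&\text{for odd } i<m,\\
&(w,2\ell+i)-(\pi_iw,\,2\ell+i+1) &&\text{for even } i<m.
\end{aligned}
$$

We call the edges of the last two kinds *odd* and *even links*. Each node meets at most one link, so the degree is at most 3. Each node numbers its existing edges in the order left, right, link.

*The majorities differ.* The last $m-1$ letters of a word of $X_\sigma$ are arbitrary and determine the first. Hence $G_\sigma$ has $3^m\ell$ nodes. We have $w_1=\sigma$ iff these $m-1$ letters have an even sum. The even sums outnumber the odd ones by $(1-1+1)^{m-1}=1$. So $\sigma$ is the strict majority label of $G_\sigma$.

*The diameter is at most $24\ell$.* Let $w,w'\in X_\sigma$, and let $s_i$ denote the parity of the sum of the first $i$ letters of the current word. A power of $\pi_i$ can give $s_i$ either value, and changes no other $s_j$. We transform $w$ into $w'$ in three passes.

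1. For every odd $i<m$, give $s_i$ its value in $w'$.
2. For every even $i<m$, the parities $s_{i-1}$ and $s_{i+1}$ are now correct. So we can set the letters at $i$ and $i+1$ to those of $w'$.
3. Now all $s_i$ are correct. For every odd $i<m$, set the letters at $i$ and $i+1$ to those of $w'$.

These passes can be carried out while walking from position 1 to position $3\ell$ and back. Including the walks from the start position and to the target position, this takes at most $12\ell$ steps. In addition there are at most $3m/2$ updates. Each applies some $\pi_i$ at most four times, at a cost of two steps per application. The total is at most $12\ell+12m\le24\ell$.

*The graphs are hard to distinguish.* Take $w\in X_0$ and $w'\in X_1$ that differ only in their last letter. Follow the same sequence of ports from $(w,1)$ and from $(w',1)$. The two walks visit the same positions and apply the same permutations $\pi_i^{\pm1}$.

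Split the traversed links into maximal blocks of odd or of even links. The permutations of one block act on disjoint pairs of adjacent letters. Therefore a block shortens the common prefix of the two words by at most one letter. Changing from one block to the next takes more than $\ell$ steps, so a walk of length at most $(m-2)\ell$ has at most $m-2$ blocks. The common prefix initially has $m-1$ letters, and so both walks end at nodes with the same label.

Degrees and return ports depend only on positions. By induction on $t$, two nodes at the same position have the same state after $t$ rounds if all port sequences of length at most $t$ lead from them to equal labels. So $(w,1)$ and $(w',1)$ have the same output after $(m-2)\ell$ rounds, and one of them is wrong.

Finally, choose $\ell=\lfloor D/24\rfloor$ and $m=\lfloor\log_3(n/\ell)\rfloor$. The assumptions give $\ell\ge m\ge3$ and $(m-2)\ell=\Omega(D\log(n/D))$. ∎

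**Random scheduling cannot beat the diameter.** The following standard argument applies to every graph.

**Proposition 3.2.** *Under the random scheduler, for every majority algorithm and every graph there is a labelling whose expected stabilisation time is $\Omega(D)$.*

*Proof.* Let $u,v$ be nodes at distance $D$. Take two labellings that differ only at $u$ and have different answers, and run both with the same clocks. The states of $v$ can differ at time $t$ only if, for some walk of length $D$ from $u$, the nodes after $u$ have been selected in order. This has probability at most $(kt)^D/D!$, which is at most $1/2$ for $t=D/(6k)$. So with probability at least $1/2$, one of the two runs has not stabilised by time $t$. ∎

## 4 Extensions

We describe two mechanisms and show that synchronous finite-state machines can implement them. Waves add up numbers in time $O(D)$. Restarts allow a procedure to be repeated although no node can detect that it has finished everywhere.

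### 4.1 Waves

A wave may be started by several nodes at different times. As in an echo algorithm, it spreads through the graph, and information then flows back to its sources. A node cannot choose between identical neighbours, so it divides its sum equally among all those that passed the wave to it.

**Definition 4.1.** In a *wave*, nodes may issue *requests*, and every node $v$ eventually fixes an integer *contribution* $c(v)$, bounded in absolute value by a constant $A$. A node *joins* the wave one step after it has issued a request or a neighbour has joined, whichever happens first. Let $t(v)$ be its joining time.

The *parents* of $v$ are its neighbours that joined at time $t(v)-1$, and $p(v)$ is their number. Its *children* are the neighbours that join at time $t(v)+1$. A node without parents is a *source*. The *sum* of $v$ is

$$z(v):=c(v)+\sum_{u\text{ child of }v}\frac{z(u)}{p(u)}.$$

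Every source has issued a request, but a requesting node need not become a source. Adding the defining equations over all nodes gives

$$\sum_{v\text{ source}}z(v)=\sum_{v\in V}c(v).\tag{1}$$

The sums are rational numbers with up to $\Theta(D)$ digits, so no node can store them. Nevertheless, they can be evaluated exactly.

**Lemma 4.2.** *Fix integers $\theta$ and $q\ge1$. Waves have a finite-state implementation with the following property. Suppose that by time $t$ some node has joined and all contributions are fixed. Then by time $t+O(D)$ every source $v$ knows whether $z(v)\ge\theta$, and knows $\lfloor z(v)\rfloor\bmod q$.*

The proof is in Appendix A. We use a redundant number system in which each digit of $z(v)$ depends on only three digits of each child's sum. The digits are streamed outwards from the radix point, so that streams of different lengths are aligned. The proof applies equally to any constant number of contributions per node, each with its own sum.

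### 4.2 Restarts

**Definition 4.3.** A *procedure* is a synchronous machine with a distinguished wave $S$. A node is *asleep*, and does nothing, until it joins $S$. The sources of $S$ are called *roots*. A root may at some point become *promoted*.

In the *iteration* of a procedure, every node has an *epoch* number. At the start, a nonempty set of nodes enters epoch 0 as roots, and all other nodes are asleep in epoch $-1$. A node in epoch $e$ then behaves as follows.

- If it is promoted, or has a neighbour in epoch $e+1$, it enters epoch $e+1$. It erases its procedure state and joins the new wave $S$. Its parents are the neighbours already in epoch $e+1$.
- Otherwise it makes a step of the procedure, treating neighbours in epoch $e-1$ as asleep.

Labels, clocks and output bits are never erased.

Different parts of the graph may be many epochs apart, and a new epoch may overwrite an unfinished one. Still, epochs can be analysed separately. The *isolated run* of epoch $e$ is the run of the procedure in which the roots of that epoch join $S$ at their actual times, but no node ever leaves the epoch.

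**Lemma 4.4.** *The iteration of a procedure is a finite-state machine. For every epoch $e\ge0$ that is entered:*

1. *While a node is in epoch $e$, it has the same state as in the isolated run.*
2. *Every root of epoch $e+1$ is promoted in the isolated run of epoch $e$.*
3. *If the first promotion in this isolated run occurs at time $t$, then epoch $e+1$ begins at time $t+1$. If there is none, epoch $e$ is the last.*

*Proof.* An epoch number increases by at most one per step, and it does increase when a neighbour is ahead. So the numbers of neighbours always differ by at most one, and it suffices to store them modulo 3.

We prove (1) by induction on time, together with the claim that nodes in earlier epochs are asleep in the isolated run. Consider a node whose epoch at time $t+1$ is at most $e$. At time $t$ it had no neighbour beyond epoch $e$. By the induction hypothesis, it therefore sees the same awake neighbours, in the same states, in both runs. So it stays asleep, joins, or moves in the same way in both.

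A node that enters epoch $e+1$ without parents was promoted, so (2) follows from (1). Before the first promotion no node leaves epoch $e$, which gives (3). ∎

## 5 Adversarial Scheduling

Fix a predicate $\sum_\gamma a_\gamma x_\gamma\ge0$. We iterate a procedure consisting of three waves, $S$, $W_+$ and $W_-$. Initially every node is a root.

**Voting.** In wave $S$, node $v$ contributes $a_{\lambda(v)}$. A root becomes *positive* if its sum is at least 0, and *negative* otherwise. Positive roots request $W_+$, and negative roots request $W_-$.

A node sets its output to *accept* when it joins $W_+$, and to *reject* when it joins $W_-$. If both happen at once, it rejects. These two waves start behind $S$ and travel at the same speed, so they never reach a sleeping node.

**Promotion.** The two waves also select the roots of the next epoch.

- In $W_+$, negative roots contribute 1 and all other nodes contribute 0. A source of $W_+$ is promoted if its sum is at least 1.
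- A positive root is *spare* if it is not a source of $W_+$, or if its sum in $W_+$ is less than 1.
- In $W_-$, spare roots contribute 1 and all other nodes contribute 0. A source of $W_-$ is promoted if its sum is at least 1.

Each node fixes its contribution as soon as it knows which case applies.

The asymmetry between the waves is essential. If all positive roots contributed to $W_-$, then on a cycle with alternating signs every root would be promoted.

**Lemma 5.1.** *Consider an isolated run with $r$ roots.*

1. *All signs, output changes and promotions are settled within $O(D)$ steps of its beginning.*
2. *Some root is promoted iff both signs occur.*
3. *At most $2r/3$ roots are promoted.*

*Proof.* By Lemma 4.2, all roots know their signs after $O(D)$ steps. This fixes all requests, and all contributions to $W_+$. After $O(D)$ further steps, every positive root knows whether it is promoted or spare, which fixes the contributions to $W_-$. A third application of the lemma gives (1).

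Let $r_+$ and $r_-$ be the numbers of positive and negative roots, and let $s_+$ and $s_-$ be the numbers of promoted ones. Sums in $W_+$ and $W_-$ are nonnegative, and every promoted root has a sum of at least 1. There are $r_+-s_+$ spare roots, so equation (1) gives

$$s_+\le r_-\qquad\text{and}\qquad s_-\le r_+-s_+.$$

Since also $s_-\le r_-$, we obtain

$$s_++s_-\le\min(r_+,\,2r_-)\le\tfrac23\,r_++\tfrac13\cdot2r_-=\tfrac23\,r.$$

This proves (3). It also shows that no root is promoted if one sign is missing.

Now suppose that both signs occur and that $s_+=0$. Wave $W_+$ has at most $r_+$ sources. Each has a sum below 1, and these sums add up to $r_-$. Hence $r_-<r_+$. Moreover, all positive roots are spare, so the sums of the at most $r_-$ sources of $W_-$ add up to $r_+$. One of these sums exceeds 1, and that source is promoted. ∎

**Theorem 5.2.** *For every $k$ and every Boolean combination of homogeneous threshold predicates, there is a `DAf`-automaton that decides it on graphs of degree at most $k$ and stabilises within $O(D\log n)$ rounds under every schedule.*

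*Proof.* Consider first a single predicate and the synchronous run. By Lemmata 4.4 and 5.1, epoch $e$ has at most $(2/3)^en$ roots. Every epoch that is entered has a root, so there are at most $1+\log_{3/2}n$ epochs. Each begins $O(D)$ steps after the previous one.

In the last epoch no root is promoted, so all roots have the same sign. By equation (1), their sums in $S$ add up to $\sum_\gamma a_\gamma x_\gamma$. Hence they are positive iff the predicate holds. Exactly one of $W_+$ and $W_-$ is started. Within $O(D)$ steps it gives every node the correct output, which never changes again.

For a Boolean combination, run one such machine per atom in parallel. Finally, apply Lemma 2.1. ∎

By Theorem 3.1, this is optimal for majority when $k\ge3$ and $24\log n\le D\le n^{1-\varepsilon}$, for any fixed $\varepsilon>0$.

**Unrestricted degrees.** In the synchronous model of [15], a node is a finite automaton that may depend on its own degree. It sends messages from a fixed finite alphabet through numbered ports. Our algorithm uses the degree bound only to implement waves, and with ports this is easier (see Appendix B).

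**Corollary 5.3.** *In the model of [15], every Boolean combination of homogeneous threshold predicates can be decided on arbitrary connected graphs within $O((D+\log n)\log n)$ rounds.*

## 6 Stochastic Scheduling

The factor $\log n$ in Theorem 5.2 comes from starting with $n$ roots. A random scheduler lets us start with at most two in expectation. An automaton *elects a leader* if, from some time on, one fixed node is the only one in a designated set of leader states.

**Theorem 6.1.** *For every $k$ and every Presburger predicate, there is a `DAF`-automaton that decides the predicate and elects a leader on graphs of degree at most $k$. Under the random scheduler, both the output and the leader stabilise in expected time $O(D)$.*

We describe the automaton here and analyse it in Appendix C.

**Random bits.** We use the synchroniser of Section 2.2. Each node records the parity of the number of times it has been selected while blocked. It supplies this *bit* to its next simulated step, and then clears it. Below, "step" refers to the simulated synchronous machine.

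**Lottery.** Every node starts at *level* 0 and is *playing*. A playing node that receives bit 0 increases its level by one. On receiving bit 1, it stops playing and becomes a root of epoch 0 at its current level.

Each level runs its own iteration of the procedure below. Neighbours of a lower level are treated as asleep in epoch $-1$. A node that has stopped playing and sees a neighbour of a higher level increases its own level by one and falls asleep in epoch $-1$.

A playing node never has a higher neighbour. Hence, as for epochs, the levels of neighbours differ by at most one and can be stored modulo 3. Eventually only the highest level remains. We call its initial roots the *winners*.

**Election.** The procedure uses only the wave $S$. A root takes as its *colour* the sum modulo 2 of its next two bits. Any other node waits for the colours of its parents and takes their maximum.

A node contributes $-1$ if it has colour 0 and a neighbour of colour 1, and contributes 0 otherwise. In parallel, it contributes $a_{\lambda(v)}$ to a separate sum for each atom of the predicate. Once a root has all its results, it is promoted, unless it has colour 0 and its first sum is negative.

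**Output.** A node is a leader while it is a root of its current epoch. When a promoted node becomes a root of the next epoch, it evaluates the predicate on the sums it has just obtained and outputs the result. A node that enters an epoch with parents accepts iff one of them does.

Intuitively, a root is eliminated whenever two roots choose different colours. Once a single root remains, equation (1) says that its sums are the global totals.

## 7 Conclusion

For bounded-degree networks with $24\log n\le D\le n^{1-\varepsilon}$, majority takes $\Theta(D\log n)$ rounds under adversarial scheduling. Under random scheduling it takes expected time $\Theta(D)$, for every diameter. Finite-state automata attain both bounds. So the fairness condition affects the asymptotic running time, while memory, message size and port numbers do not.

Two questions remain open. First, for $D=n^{1-o(1)}$ our deterministic bounds differ by a factor of $\log n/\log(2n/D)$. In particular, we do not know whether $O(n)$ rounds always suffice for finite-state automata. Second, we do not know whether Theorem 6.1 extends to population protocols on bounded-degree graphs, whose nodes cannot tell when they have met all their neighbours.

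## A Proofs of Section 4

*Proof of Lemma 4.2.* On joining, $v$ stores $p(v)$ and $t(v)\bmod3$. Joining times of neighbours differ by at most one, so $v$ can recognise the states of its parents and children.

Let $T$ be the last joining time. Then $T\le t+D$, and $T-t(v)\le D$ for all $v$. Let $h(v)$ be the length of the longest path from $v$ that always moves to a child. We have $h(v)\le D$.

**Digits.** Fix a base $b\ge A+|\theta|+3k+4$ that is divisible by $k!$. By induction on $h(v)$ we define integers $d_i(v)$, for $i\in\mathbb Z$, such that

$$z(v)=\sum_i d_i(v)\,b^i,\qquad |d_i(v)|\le3b,\qquad d_i(v)=0\ \text{ for } |i|>h(v)+1.$$

Let $y_i$ be the sum of $d_i(u)/p(u)$ over the children $u$ of $v$, plus $c(v)$ if $i=0$. Then $z(v)=\sum_iy_ib^i$. Since $by_i$ is an integer, there are unique integers $\alpha_i,\beta_i,\gamma_i$ with

$$y_i=\alpha_i\,b+\beta_i+\gamma_i/b,\qquad 0\le\beta_i,\gamma_i<b.$$

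Set $d_i(v):=\alpha_{i-1}+\beta_i+\gamma_{i+1}$. This preserves the represented value. From $|y_i|\le(3k+1)b$ we get $|\alpha_i|\le3k+1\le b$, and so $|d_i(v)|\le3b$. If $y_i=0$, then $\alpha_i=\beta_i=\gamma_i=0$, which gives the last property.

**Packets.** For $j\ge0$, *packet $j$* of $v$ consists of $d_j(v)$, $d_{-j}(v)$, and a flag telling whether $j\ge h(v)+1$. The flag is set iff $j\ge1$ and packet $j-1$ of every child is flagged. So packet $j$ of $v$ is determined by $c(v)$, by $\min(j,2)$, and by the multiset of the following data of its children $u$: the number $p(u)$ and the packets $j-1$, $j$ and $j+1$ (only the last two if $j=0$).

**Flow control.** Let $\nu(v)$ be the number of packets that $v$ has produced. The node stores its last three packets, $\nu(v)\bmod3$, and $\min(\nu(v),2)$. It is *ready* once it has fixed its contribution and it and all its neighbours have joined. A ready node $v$ produces its next packet whenever

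$$\nu(u)\ge\nu(v)+2\ \text{ for all children }u,\qquad \nu(w)\ge\nu(v)-1\ \text{ for all parents }w.$$

The count of a child minus that of its parent is initially 0. Only the child can move when the difference is 0 or 1, and only the parent when it is 2. So the difference stays in $\{0,1,2\}$, and the rule can be evaluated modulo 3. When $v$ produces packet $j$, each child has produced exactly $j+2$ packets, and so still stores the required ones.

All nodes are ready at time $t+D$. We claim that $v$ has produced packet $j$ by time

$$B(v,j):=t+D+1+2j+3\,(T-t(v)).$$

This packet waits only for packet $j-1$ of $v$, packet $j+1$ of each child, and packet $j-2$ of each parent, as far as these exist. Their deadlines are $B(v,j)-2$, $B(v,j)-1$ and $B(v,j)-1$, respectively. The claim follows by induction on the deadline. In particular, every source produces a flagged packet by time $t+6D+3$.

**Evaluation.** Let $v$ be a source, and let $J$ be the index of its first flagged packet. Write $d_i$ for its digits, after subtracting $\theta$ from $d_0$. Propagate carries from the least significant digit upwards: let $\kappa_{-J}=0$, and define integers $\kappa_{i+1}$ and $\rho_i$ by

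$$d_i+\kappa_i=\kappa_{i+1}\,b+\rho_i,\qquad 0\le\rho_i<b.$$

By the choice of $b$, all carries lie in $[-4,4]$. We have

$$z(v)-\theta=\kappa_{J+1}\,b^{J+1}+\sum_{i=-J}^{J}\rho_i\,b^i,$$

where the last sum lies in $[0,b^{J+1})$. So $z(v)\ge\theta$ iff $\kappa_{J+1}\ge0$. Omitting the terms with $i<0$ gives $\lfloor z(v)\rfloor-\theta$.

Hence both results are computed by a finite automaton that reads $d_{-J},\dots,d_J$, with the digits of negative index marked. It stores the carry and, from index 0 on, the partial sum and the current power of $b$ modulo $q$.

The source receives the digits in a different order. Let $f_i$ be the transition map of this automaton on digit $d_i$. On producing packet $j$, the source updates a stored map:

$$g_0=f_0,\qquad g_j=f_j\circ g_{j-1}\circ f_{-j}.$$

There are only finitely many such maps. Applying $g_J$ to the initial state of the automaton yields both results. ∎

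## B Proofs of Section 5

*Proof of Corollary 5.3.* Each non-source keeps only its parent with the smallest port number, and tells that parent so. Then $p(u)=1$, equation (1) still holds, and all sums are integers of absolute value at most $An$. A source subtracts $\theta$ from its own contribution, so that it only has to determine a sign.

Packet $j$ now holds bit $j$ of the sum in two's complement. A node starts with its contribution as its carry. To produce a bit, it adds the corresponding bits of its children to the carry, outputs the parity of the result, and keeps half of the result, rounded down. The carry is bounded by a function of the degree.

Packet $j$ is flagged if packet $j$ of every child is flagged and all later bits of the sum equal bit $j$. Given the first condition, the node knows all future bits of its children, and can decide the second from its carry. By induction from the leaves, packet $j$ is flagged whenever $2^j>An+|\theta|$. A flagged bit gives the sign.

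With the flow control of Appendix A, a wave takes $O(D+\log n)$ steps and uses messages of constant size. The rest of the proof of Theorem 5.2 is unchanged. ∎

## C Proofs of Section 6

We first analyse the synchroniser. Since Poisson clocks are memoryless, we may give each node two independent clocks: a *step clock*, used while it is not blocked, and an *idle clock*, used while it is. The times of all simulated steps depend only on the step clocks.

**Lemma C.1.** *There is $\delta>0$, depending only on $k$, such that:*

1. *Given the step clocks, all bits are independent, and each equals 1 with probability at most $1/2$.*
2. *Suppose that $v$ makes a step at some stopping time, and let $\chi$ be the sum modulo 2 of its next two bits. Given the past, $\chi=1$ with probability at least $\delta$. More generally, $\chi\ne\chi'$ with probability at least $\delta$, for every $\chi'\in\{0,1\}$ determined by the past, the step clocks, and the idle clocks of the other nodes.*

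*Proof.* A Poisson variable of mean $\tau$ is odd with probability $(1-e^{-2\tau})/2$. Different bits count rings of different idle clocks, or rings in disjoint intervals. This gives (1).

For (2), observe that immediately after the step no neighbour is ahead of $v$. With probability at least $e^{-2k}(1-e^{-1})$, the step clock of $v$ rings during the next unit of time, and no step clock of a neighbour rings during the next two. In that case $v$ makes at most one step in these two units, and is blocked throughout the second.

Now condition on step clocks for which this happens, and on the idle clocks of the other nodes. Then $\chi'$ is fixed, and $\chi$ is the parity of a Poisson variable of mean at least 1. So $\chi$ takes either value with probability at least $(1-e^{-2})/2$. ∎

**Lemma C.2.** *Let $F_j$ be the time by which all nodes have made $j$ steps. For every positive integer random variable $J$, we have $\mathbb E[F_J]=O(\mathbb E[J]+\log n)$.*

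*Proof.* Step $j$ of a node is enabled once it and its neighbours have made step $j-1$. It then occurs after an independent exponential delay of mean 1. So $F_j$ is the maximum of at most $n(k+1)^j$ sums, each of $j$ independent delays. Markov's inequality for $e^{F_j/2}$ gives

$$\Pr[F_j>x]\le n\,(k+1)^j\,2^j\,e^{-x/2}.$$

Let $C=2\ln(4(k+1))$ and $Z=\sup_{j\ge0}(F_j-Cj)$. A union bound gives $\Pr[Z>y]\le ne^{-y/2}$ for $y\ge0$, and hence $\mathbb E[Z]=O(\log n)$. Finally, $F_J\le CJ+Z$. ∎

*Proof of Theorem 6.1.* Let $g_v$ be the number of leading zeros among the bits of $v$. The highest level is $H=\max_vg_v$, and the set of winners is $R=\{v:g_v=H\}$.

**The lottery.** Applying Lemma C.1(2) to consecutive pairs of bits gives $\Pr[g_v>2j]\le(1-\delta)^j$. Hence $\mathbb E[H]=O(\log n)$.

Next, condition on the step clocks and on $M=\max_{u\ne v}g_u$. By Lemma C.1(1), $\Pr[g_v\ge M]\le2\Pr[g_v>M]$. So the probability that $v$ wins is at most twice the probability that it is the only winner. Summing over $v$ gives $\mathbb E[|R|]\le2$.

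A node at distance $d$ from $R$ reaches level $H$ by step $H+d$. The winners enter epoch 0 at step $H+1$, so their wave arrives at this node at step $H+1+d$. Consequently, lower levels neither delay nor affect the iteration at level $H$. From now on we consider only this iteration.

**The epochs.** In an isolated run, all colours and contributions are fixed within $O(D)$ steps, and so are all promotions, by Lemma 4.2. If all roots have the same colour, they are all promoted.

Otherwise we call the epoch *split*. The roots of colour 1 are promoted. By connectivity, some node of colour 0 has a neighbour of colour 1, and contributes $-1$. All its ancestors have colour 0, and no contribution to the first sum is positive. So some root of colour 0 has a negative sum and is not promoted.

By Lemma 4.4, a new epoch begins every $O(D)$ steps. The number of roots never increases, and it decreases after every split epoch. Thus fewer than $|R|$ epochs are split.

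**The number of epochs.** Let $\tau$ be the real time at which the last node stops playing. At that time $H$ is determined. Let $Y$ be the number of epochs whose second root, in order of real time, enters the epoch after $\tau$.

For each epoch, this entry is a stopping time. By Lemma C.1(2), the colour of the second root differs from that of the first with conditional probability at least $\delta$. Summing over all epochs gives

$$\delta\,\mathbb E[Y]\le\mathbb E[\text{number of split epochs}]\le\mathbb E[|R|]\le2.$$

Step counts of neighbours differ by at most one, so at time $\tau$ no node has made more than $H+1+D$ steps. Hence $Y$ counts every epoch that begins after step $H+1+D$ and has at least two roots. So an epoch with a single root begins within $H+O(D)\,(Y+1)$ steps.

**Stabilisation.** This root remains the only root of all later epochs. By equation (1), it evaluates every atom correctly. Once all nodes have entered the next epoch, it is the only leader and all outputs are correct forever. The expected number of steps until then is $O(D+\log n)=O(D)$. By Lemma C.2, the expected real time is $O(D)$ as well.

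It remains to check that the machine is a `DAF`-automaton. On a fixed graph it has finitely many configurations, and it stabilises almost surely. So every reachable bottom strongly connected component of its configuration graph has correct outputs and one fixed leader.

There is a single finite sequence of selections that leads every configuration into a bottom component: treat the configurations one after another, and extend the sequence as needed. Every schedule admitted for `DAF`-automata contains this sequence, and therefore stabilises correctly. ∎
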